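\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Isoperimetry and symmetrization]{Isoperimetry and Gaussian Symmetrization without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using one application of the co-area formula and one test function, we give a short proof of the theorem of Mart\'{\i}n and Milman that the Gaussian isoperimetric inequality is equivalent to the Ledoux, Talenti and oscillation inequalities. The test function is built to have a Lipschitz rearrangement, so that no regularity theorem for rearrangements is needed. The same argument covers the P\'{o}lya-Szeg\"{o} principle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Gaussian isoperimetric inequality of Borell \cite{bo} and Sudakov-Tsirelson \cite{sut} asserts that
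\[
Per(A)\geq I(\gamma_{n}(A)),
\]
where $\gamma_{n}$ is the standard Gaussian measure on $\mathbb{R}^{n}$ and $I$ is the Gaussian profile (cf. Section \ref{Sec2} below for the notation). Since the work of Maz'ya and Federer-Fleming (cf. \cite{ma}, \cite{ff}) it has been understood that inequalities of this kind can be restated in terms of functions. In the Gaussian case this was done by Ledoux \cite{le}. Mart\'{\i}n and Milman, extending their Euclidean work with Pustylnik \cite{mmp}, added two pointwise inequalities for rearrangements, from which they derived logarithmic Sobolev inequalities in rearrangement invariant spaces. Their main result \cite[Theorem 1]{mm} reads as follows.

\begin{theorem}
\label{teomain}With rearrangements taken with respect to $\gamma_{n}$, each of the following statements implies the other three.

(i) Isoperimetric inequality: if $A\subset\mathbb{R}^{n}$ is a Borel set and $0<\gamma_{n}(A)<1$, then
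\[
Per(A)\geq I(\gamma_{n}(A)).
\]

(ii) Ledoux's inequality: if $f$ is Lipschitz on $\mathbb{R}^{n}$, then
\begin{equation}
\int_{0}^{\infty}I(\lambda_{f}(u))du\leq\int_{\mathbb{R}^{n}}|\nabla f|d\gamma_{n}. \label{ledo}
\end{equation}

(iii) Talenti's inequality: if $f$ is Lipschitz on $\mathbb{R}^{n}$, then for a.e. $s\in(0,1)$,
\begin{equation}
(-f^{\ast})^{\prime}(s)I(s)\leq\frac{d}{ds}\int_{\{|f|>f^{\ast}(s)\}}|\nabla f|d\gamma_{n}. \label{tal}
\end{equation}

(iv) Oscillation inequality: if $f$ is Lipschitz on $\mathbb{R}^{n}$, then for all $t\in(0,1)$,
\begin{equation}
f^{\ast\ast}(t)-f^{\ast}(t)\leq\frac{t}{I(t)}|\nabla f|^{\ast\ast}(t). \label{osc}
\end{equation}
\end{theorem}

The proof in \cite{mm} follows the cycle (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i), and the later metric versions keep this scheme (cf. \cite{mmadv}, \cite{mmuni}). One applies (\ref{ledo}) to two-sided truncations of $f$, shows that $f^{\ast}$ is locally absolutely continuous, integrates by parts, controls the boundary term, and finally invokes a convergence lemma for rearrangements. A quicker way to (\ref{osc}), by a single cut at height $f^{\ast}(t)$, was found in \cite{mmcou}, but it leaves (iii) aside. Statement (iii) is the delicate one: it compares derivatives almost everywhere, and so gives no information on a possible singular part of $f^{\ast}$. To integrate it one has to know that there is no such part.\footnote{In \cite{mm} this information is carried over from the proof of (ii)$\Rightarrow$(iii), so that the step (iii)$\Rightarrow$(iv) there also uses (ii). Some later formulations write absolute continuity into the statement (cf. \cite{mo}). Here (iii) alone is shown to imply (i). For the stronger formulation see Remark \ref{remac}.}

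The purpose of this note is to show that all of these steps can be dispensed with. In one direction, (ii), (iii) and (iv) are a single inequality, (\ref{slab}) below, read on three different intervals. In the other direction, all three are tested on a single function, an approximation of $\chi_{A}$. The point is that we do not need every $f^{\ast}$ to be regular, but only the rearrangement of this one function, and we are free to choose it. We make it a linear ramp on a distant strip. This costs almost nothing, and it forces the rearrangement to be Lipschitz. Each implication then takes one line of computation (cf. Section \ref{sec3}).

The same two devices give the second equivalence of \cite{mm}, whose $L^{p}$ antecedents are due to Ehrhard \cite{er} (cf. Section \ref{sec4}).

\begin{theorem}
\label{polya}Statement (i) of Theorem \ref{teomain} holds if and only if the P\'{o}lya-Szeg\"{o} principle holds, that is, for all Lipschitz $f$ on $\mathbb{R}^{n}$,
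\begin{equation}
|\nabla f^{\circ}|^{\ast\ast}(t)\leq|\nabla f|^{\ast\ast}(t),\quad0<t<1. \label{ps}
\end{equation}
\end{theorem}

Several ingredients are known. Inequality (\ref{slab}) appears in \cite[Section 7.2]{mmuni}, where it is obtained by truncation. Its use on thin intervals is the classical argument of Maz'ya and Talenti (cf. \cite{ma}, \cite{ta}), and its use on $(f^{\ast}(t),\infty)$ adapts the idea of \cite{mmcou}. Testing on approximations of $\chi_{A}$ is standard for (ii) (cf. \cite{ff}, \cite{ma}, \cite{bh}), and is done for (iv) in \cite{mm}. What appears to be new is the ramp of Lemma \ref{test}, and the direct passage from (iii) to (i) that it allows.

Section \ref{Sec2} collects the textbook facts that we use, and Sections \ref{sec3} and \ref{sec4} contain the proofs. Neither the theorem of Borell and Sudakov-Tsirelson nor any result of \cite{mm} is used.

\section{Gaussian Rearrangements\label{Sec2}}

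\subsection{Gaussian Profile}

We write $\phi_{n}(x)=(2\pi)^{-n/2}e^{-|x|^{2}/2}$, $d\gamma_{n}=\phi_{n}dx$, $\Phi(r)=\int_{-\infty}^{r}\phi_{1}$, and $\Vert\cdot\Vert_{1}$ for the norm of $L^{1}(\gamma_{n})$. The profile is
\[
I=\phi_{1}\circ\Phi^{-1}\text{ on }(0,1),\qquad I(0)=I(1)=0.
\]
It is continuous on $[0,1]$ and positive on $(0,1)$. Since $I^{\prime\prime}=-1/I$, it is concave, and therefore
\begin{equation}
I(s)\geq\frac{I(t)}{t}s,\quad0\leq s\leq t<1. \label{conc}
\end{equation}

The Gaussian perimeter is $Per(A)=\int_{\partial A}\phi_{n}dH_{n-1}$, with $H_{n-1}$ the Hausdorff measure. We need the same two standard facts about it as \cite{mm}. The first is the co-area formula (cf. \cite[Section 3.4]{eg}). For Lipschitz $f$ and $0\leq a\leq b\leq\infty$, it gives
\begin{equation}
\int_{\{a<|f|<b\}}|\nabla f|d\gamma_{n}=\int_{a}^{b}\int_{\{|f|=u\}}\phi_{n}dH_{n-1}du\geq\int_{a}^{b}Per(\{|f|>u\})du, \label{coarea}
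\end{equation}
because $\partial\{|f|>u\}\subset\{|f|=u\}$. The second is approximation:\footnote{This is often taken as the definition of perimeter. With the definition above it is obtained by mollifying. If $Per(A)<\infty$, then $H_{n-1}$ is locally finite on $\partial A$, so $\chi_{A}$ has locally bounded variation and $|D\chi_{A}|\leq H_{n-1}|_{\partial A}$ (cf. \cite[Sections 5.7, 5.11]{eg}). Let $f=\eta\cdot(\chi_{A}\ast\rho_{\sigma})$, where $\rho_{\sigma}$ is a standard mollifier and $\eta(x)=\min\{1,(N+1-|x|)_{+}\}$. As $\sigma\rightarrow0$, the upper limits of $\Vert f-\chi_{A}\Vert_{1}$ and $\Vert\nabla f\Vert_{1}$ are at most $\gamma_{n}\{|x|>N\}$ and $\int\eta\phi_{n}d|D\chi_{A}|+\gamma_{n}\{|x|>N\}$, respectively. Now take $N$ large.} if $Per(A)<\infty$ and $\delta>0$, there is a Lipschitz function $f:\mathbb{R}^{n}\rightarrow[0,1]$ with
\begin{equation}
\Vert f-\chi_{A}\Vert_{1}<\delta,\qquad\Vert\nabla f\Vert_{1}<Per(A)+\delta. \label{approx}
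\end{equation}

\subsection{Rearrangements}

For $u\geq0$ and $0<s<1$, let
\[
\lambda_{f}(u)=\gamma_{n}\{|f|>u\},\quad f^{\ast}(s)=\inf\{u\geq0:\lambda_{f}(u)\leq s\},\quad f^{\ast\ast}(s)=\frac{1}{s}\int_{0}^{s}f^{\ast},
\]
and let $f^{\circ}(x)=f^{\ast}(\Phi(x_{1}))$. By the definition of $f^{\ast}$ and the right continuity of $\lambda_{f}$,
\begin{equation}
u<f^{\ast}(s)\Longleftrightarrow s<\lambda_{f}(u). \label{inv}
\end{equation}
Thus $\gamma_{n}\{|f|>f^{\ast}(t)\}\leq t$ and $\gamma_{n}\{|f|\geq f^{\ast}(s)\}\geq s$, so that for $0<s<t<1$,
\begin{equation}
S_{f}(s,t):=\{f^{\ast}(t)<|f|<f^{\ast}(s)\}\quad\text{has measure at most }t-s. \label{thin}
\end{equation}
Since $|f|$ and $f^{\ast}$ are equimeasurable, for integrable $f$ we have (cf. \cite[Chapter 2]{bs})
\begin{equation}
t(f^{\ast\ast}(t)-f^{\ast}(t))=\int(|f|-f^{\ast}(t))_{+}d\gamma_{n}=\int_{f^{\ast}(t)}^{\infty}\lambda_{f}(u)du, \label{cake}
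\end{equation}
\begin{equation}
\int_{E}|f|d\gamma_{n}\leq tf^{\ast\ast}(t)\leq\Vert f\Vert_{1}\quad\text{whenever }\gamma_{n}(E)\leq t. \label{hl}
\end{equation}
Finally, for Lipschitz $f$ we put
\[
G_{f}(s)=\int_{\{|f|>f^{\ast}(s)\}}|\nabla f|d\gamma_{n}.
\]
The functions $f^{\ast}$ and $G_{f}$ are monotone, hence differentiable a.e. Moreover, $G_{f}$ is nondecreasing with values in $[0,\Vert\nabla f\Vert_{1}]$, and so $\int_{0}^{1}G_{f}^{\prime}\leq\Vert\nabla f\Vert_{1}$.

\section{Proof of Theorem \ref{teomain}\label{sec3}}

\subsection{One inequality}

Assume (i), and let $f$ be Lipschitz. By (\ref{coarea}), and since $I(0)=I(1)=0$,
\begin{equation}
\int_{a}^{b}I(\lambda_{f}(u))du\leq\int_{\{a<|f|<b\}}|\nabla f|d\gamma_{n},\quad0\leq a\leq b\leq\infty. \label{slab}
\end{equation}

$\mathbf{(i)\Rightarrow(ii)}$ Take $(a,b)=(0,\infty)$.

$\mathbf{(i)\Rightarrow(iii)}$ Take $(a,b)=(f^{\ast}(t),f^{\ast}(s))$, where $0<s<t<1$. On this interval $s<\lambda_{f}\leq t$ by (\ref{inv}), whence
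\begin{equation}
(f^{\ast}(s)-f^{\ast}(t))\min_{[s,t]}I\leq\int_{S_{f}(s,t)}|\nabla f|d\gamma_{n}\leq G_{f}(t)-G_{f}(s). \label{diff}
\end{equation}
Divide by $t-s$ and let $t\downarrow s$.

$\mathbf{(i)\Rightarrow(iv)}$ Take $(a,b)=(f^{\ast}(t),\infty)$. On this interval $\lambda_{f}\leq t$, so by (\ref{cake}), (\ref{conc}) and (\ref{hl}),
\[
I(t)(f^{\ast\ast}(t)-f^{\ast}(t))=\frac{I(t)}{t}\int_{f^{\ast}(t)}^{\infty}\lambda_{f}\leq\int_{f^{\ast}(t)}^{\infty}I(\lambda_{f})\leq G_{f}(t)\leq t|\nabla f|^{\ast\ast}(t).
\]

\subsection{One test function\label{sectest}}

Let $A$ be a Borel set with $r=\gamma_{n}(A)\in(0,1)$. In proving (i) we may suppose that $Per(A)<\infty$. Fix $0<\varepsilon<\min\{r,1-r\}$.

\begin{lemma}
\label{test}There is a Lipschitz function $g$ on $\mathbb{R}^{n}$ such that $g^{\ast}$ is Lipschitz on $(0,1)$ and
\[
\Vert\nabla g\Vert_{1}\leq Per(A)+\varepsilon,\qquad g^{\ast}(r-\varepsilon)-g^{\ast}(r+\varepsilon)\geq1-2\varepsilon.
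\]
\end{lemma}

\begin{proof}
Take $f$ as in (\ref{approx}) with $\delta=\varepsilon^{2}/2$, take $R>0$ with $\gamma_{n}\{x_{1}>R-1\}<\delta$, and let
\[
g(x)=\left\{
\begin{array}{ll}
\min\{f(x),R-x_{1}\} & \text{if }x_{1}\leq R,\\
\min\{1,x_{1}-R\} & \text{if }x_{1}\geq R.
\end{array}
\right.
\]
Both expressions vanish on $\{x_{1}=R\}$, so $g$ is Lipschitz. Moreover, $0\leq g\leq1$, $g=f$ on $\{x_{1}\leq R-1\}$, and $|\nabla g|\leq|\nabla f|+1$ a.e. Hence $\Vert\nabla g\Vert_{1}<Per(A)+\varepsilon^{2}$ and $\Vert g-\chi_{A}\Vert_{1}<\varepsilon^{2}$.

By Chebyshev's inequality, $|g-\chi_{A}|<\varepsilon$ outside a set of measure less than $\varepsilon$. Thus $\lambda_{g}(1-\varepsilon)>r-\varepsilon$ and $\lambda_{g}(\varepsilon)\leq r+\varepsilon$. By (\ref{inv}), this says that $g^{\ast}(r-\varepsilon)>1-\varepsilon$ and $g^{\ast}(r+\varepsilon)\leq\varepsilon$.

Finally, for $0<s<t<1$ the set $S_{g}(s,t)$ contains the strip $\{g^{\ast}(t)<x_{1}-R<g^{\ast}(s)\}$. Comparing measures, (\ref{thin}) gives
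\[
\phi_{1}(R+1)(g^{\ast}(s)-g^{\ast}(t))\leq t-s.\qedhere
\]
\end{proof}

Now put
\[
s=r-\varepsilon,\quad t=r+\varepsilon,\quad m=\min_{[s,t]}I,\quad d=g^{\ast}(s)-g^{\ast}(t),
\]
and apply each of the three inequalities to $g$.

$\mathbf{(ii)\Rightarrow(i)}$ By (\ref{ledo}) and (\ref{inv}),
\[
\Vert\nabla g\Vert_{1}\geq\int_{g^{\ast}(t)}^{g^{\ast}(s)}I(\lambda_{g}(u))du\geq md.
\]

$\mathbf{(iii)\Rightarrow(i)}$ By (\ref{tal}), and because $g^{\ast}$ is Lipschitz,
\begin{equation}
\Vert\nabla g\Vert_{1}\geq\int_{0}^{1}(-g^{\ast})^{\prime}I\geq m\int_{s}^{t}(-g^{\ast})^{\prime}=md. \label{conv}
\end{equation}

$\mathbf{(iv)\Rightarrow(i)}$ By (\ref{hl}) and (\ref{osc}), and because $g^{\ast}-g^{\ast}(t)\geq d$ on $(0,s)$,
\[
\Vert\nabla g\Vert_{1}\geq t|\nabla g|^{\ast\ast}(t)\geq\frac{I(t)}{t}\int_{0}^{t}(g^{\ast}(\tau)-g^{\ast}(t))d\tau\geq\frac{s}{t}md.
\]

In each of the three cases, Lemma \ref{test} yields
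\[
Per(A)+\varepsilon\geq\frac{r-\varepsilon}{r+\varepsilon}(1-2\varepsilon)\min_{[r-\varepsilon,r+\varepsilon]}I.
\]
Letting $\varepsilon\rightarrow0$ we get $Per(A)\geq I(r)$, and Theorem \ref{teomain} is proved.

\begin{remark}
\label{remac}Under (i), it follows from (\ref{diff}) and (\ref{thin}) that
\[
(f^{\ast}(s)-f^{\ast}(t))\min_{[s,t]}I\leq\Vert\nabla f\Vert_{\infty}(t-s),
\]
so $f^{\ast}$ is locally Lipschitz on $(0,1)$ for every Lipschitz $f$. The proof above did not need this. It shows that Theorem \ref{teomain} also holds when local absolute continuity of $f^{\ast}$ is made part of (iii).
\end{remark}

\begin{remark}
The formula for $I$ played no role. Theorem \ref{teomain} holds, with the same proof, for every continuous $I$ on $[0,1]$ that is positive on $(0,1)$, vanishes at the end points, and satisfies (\ref{conc}). Likewise, any notion of perimeter that satisfies (\ref{approx}) and the inequality in (\ref{coarea}) may be used.
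\end{remark}

\section{The same argument gives the P\'{o}lya-Szeg\"{o} principle\label{sec4}}

We now prove Theorem \ref{polya}. Since $\Phi^{\prime}=I\circ\Phi$, for Lipschitz $f$ we have, almost everywhere,
\[
|\nabla f^{\circ}(x)|=w_{f}(\Phi(x_{1})),\quad\text{where }w_{f}=(-f^{\ast})^{\prime}I.
\]
The map $x\mapsto\Phi(x_{1})$ carries $\gamma_{n}$ to Lebesgue measure on $(0,1)$, so $|\nabla f^{\circ}|$ and $w_{f}$ are equimeasurable.

Suppose that (\ref{ps}) holds. Applying it to the function $g$ of Lemma \ref{test} and letting $t\rightarrow1$, we get $\int_{0}^{1}w_{g}\leq\Vert\nabla g\Vert_{1}$. This is the first inequality in (\ref{conv}), and (i) follows as in Section \ref{sectest}.

Conversely, assume (i), and let $f$ be Lipschitz. By Remark \ref{remac}, $f^{\circ}$ is locally Lipschitz. In place of the general Young functions of \cite{mm}, or the unions of intervals of \cite[Section 7.2]{mmuni}, we use the functions $(\,\cdot-c)_{+}$ familiar from the theory of majorization. For $c\geq0$, let
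\[
H(s)=\int_{\{|f|>f^{\ast}(s)\}}(|\nabla f|-c)_{+}d\gamma_{n}.
\]
Since $|\nabla f|\leq c+(|\nabla f|-c)_{+}$, (\ref{diff}) and (\ref{thin}) give
\[
(f^{\ast}(s)-f^{\ast}(t))\min_{[s,t]}I\leq c(t-s)+H(t)-H(s),\quad0<s<t<1.
\]
Hence $w_{f}\leq c+H^{\prime}$ a.e. As $H$ is nondecreasing, it follows that
\[
\int(|\nabla f^{\circ}|-c)_{+}d\gamma_{n}=\int_{0}^{1}(w_{f}-c)_{+}\leq\int_{0}^{1}H^{\prime}\leq\int(|\nabla f|-c)_{+}d\gamma_{n}.
\]
Given $0<t<1$, we choose $c=|\nabla f|^{\ast}(t)$ and apply (\ref{cake}) to $|\nabla f|$, obtaining
\begin{align*}
t|\nabla f^{\circ}|^{\ast\ast}(t) & \leq ct+\int(|\nabla f^{\circ}|-c)_{+}d\gamma_{n}\\
& \leq ct+\int(|\nabla f|-c)_{+}d\gamma_{n}=t|\nabla f|^{\ast\ast}(t),
\end{align*}
which is (\ref{ps}).

\end{document}
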